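\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Online Vertex Cover and Matching:\\ Beating Greedy with the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Wang and Wong that, under vertex arrivals in general graphs, there is a $1.901$-competitive algorithm for fractional vertex cover and a $0.526$-competitive algorithm for fractional matching.

The known analysis bounds the load of a vertex by an integral and evaluates it through a differential equation with a reflected argument. We replace all of this by one application of the AM--GM inequality, whose equality case is exactly the tight covering constraint $y_u+y_v=1$. No derivative or integral appears. The proof gives the exact constant of Wang and Wong and treats both problems, with arbitrary vertex weights, at once.
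\end{abstract}

\section{Introduction}

In this paper, we revisit vertex cover and matching in a graph all of whose vertices arrive online. Each new vertex reveals its edges to the earlier ones. A vertex cover algorithm must cover these edges without withdrawing anything from its cover. A matching algorithm must decide, once and for all, how much of each new edge to use.

\paragraph{The greedy algorithm.}
A maximal matching and the set of its endpoints are within a factor $2$ of optimal for the two problems. Wang and Wong~\cite{WW} showed that for fractional solutions, water-filling lowers this factor to $1.901$. Their algorithm spends at most $f(\theta)$ on raising the neighbors of a new vertex to the level $\theta$, where
\begin{equation}\label{eqn:f}
f(\theta)=\Big(\frac{k+1}{2}-\theta\Big)^{\frac{k+1}{2k}}\Big(\frac{k-1}{2}+\theta\Big)^{\frac{k-1}{2k}}.
\end{equation}
The competitive ratio is $1+f(0)$, which equals $1.90076\ldots$ at their choice $k\approx1.1997$.

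\subsection{Our results and techniques}

We give one argument for the following results, which are Theorems 4, 5 and 6 of~\cite{WW}.
\begin{itemize}
\item The algorithm of Wang and Wong is $1.901$-competitive for online fractional vertex cover and $0.526$-competitive for online fractional matching in general graphs, against the fractional optimum.
\item The same ratios hold for vertex-weighted cover and capacitated matching.
\end{itemize}
More precisely, we obtain the ratio $1+f(0)$ for every $k>1$, so nothing is lost in the constant.

\paragraph{Main ingredients.}
The new step is an inequality in two free variables. Put $h(z)=f(1-z)$ and $c=(k^2-1)/4$. Then
\[
h(s)\,h(z)\le c+sz\quad\text{for all }s,z\in[0,1],\qquad\text{with equality when }s+z=1.
\]
It holds because the two sides are the weighted geometric and arithmetic means of the same two numbers. Now suppose that a new vertex takes the value $z$ and raises a neighbor from $s$ to $1-z$. Before the raise we have the inequality, and after it we have equality. The difference of the two is exactly the bound that keeps the matching feasible at that neighbor.

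\paragraph{Remark:}
Part of the work in~\cite{WW} goes into finding $f$, so the fair comparison is with what remains when \eqref{eqn:f} is given and only the primal-dual analysis is kept. That proof still has to
\begin{enumerate}
\item verify the differential equation $f(t)f'(1-t)=t-1$;
\item show, by another differentiation, that $(1-t)/f(t)$ is decreasing;
\item use this monotonicity to bound each increase of a load by an integral, and carry an invariant involving that integral and the value the vertex had on arrival;
\item use the differential equation to show that the final bound is the same for all arrival values.
\end{enumerate}
None of these four steps occurs below. The inequality above takes their place.

\subsection{Previous work}

Three lines of work bear on this paper.

\paragraph{Online matching and water-filling.}
Online bipartite matching goes back to Karp, Vazirani and Vazirani~\cite{KVV}, water-filling to Kalyanasundaram and Pruhs~\cite{KP}, and its primal-dual analysis to Buchbinder, Jain and Naor~\cite{BJN}. The algorithm studied here, its allocation function, and the plan of maintaining two invariants are due to Wang and Wong~\cite{WW}. Our Invariant~2 is theirs. The equality case of our inequality also appears in the proof of their Lemma~5, where it is obtained by integrating the differential equation.

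\paragraph{Other analyses.}
Gamlath et al.~\cite[Section 3.1]{GKMSW} revisit the algorithm in order to round it. They state the load bound that is our Invariant~1, and deduce it from the integral invariant and the integral identity of~\cite{WW}. We prove it directly. Kim~\cite[Appendix A.2]{Kim} rederives the algorithm, again bounding the load of a vertex in terms of its value on arrival. Tang and Zhang~\cite{TZ} reach $0.526$ with a different algorithm, based on history-dependent prices. In their 2022 preprint the price function is found numerically by a factor-revealing LP. We are not aware of an earlier use of the two-variable inequality, or of an earlier proof without calculus.

\paragraph{Hardness.}
The constant of Wang and Wong has recently been shown to be optimal, by Tang~\cite{Tang} for fractional matching and by Lu~\cite{Lu} for fractional vertex cover in general graphs. We do not use these results.

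\section{Preliminaries}

Let $G=(V,E)$ be a finite simple graph with vertex weights $w_v\ge0$. The unweighted problems are the case $w\equiv1$. Fractional matchings and fractional vertex covers are the feasible solutions of the following LPs.

\begin{center}
\begin{tabular}{|rl|rl|}
\hline
\multicolumn{2}{|l|}{Primal (Matching):} & \multicolumn{2}{l|}{Dual (Vertex Cover):}\\
$\max$ & $|x|:=\sum_{e\in E}x_e$ & $\min$ & $w\cdot y:=\sum_{v\in V}w_vy_v$\\
s.t. & $x_v:=\sum_{u:uv\in E}x_{uv}\le w_v\quad(v\in V)$ & s.t. & $y_u+y_v\ge1\quad(uv\in E)$\\
& $x\ge0$ & & $y\ge0$\\
\hline
\end{tabular}
\end{center}

We refer to $x_v$ as the \emph{load} of $v$ and to $y_v$ as its \emph{potential}. Any feasible pair satisfies weak duality:
\[
|x|\le\sum_{uv\in E}x_{uv}(y_u+y_v)=\sum_{v\in V}x_vy_v\le w\cdot y.
\]

\paragraph{Competitive analysis.}
When $v$ arrives, the algorithm learns $w_v$ and the set $N(v)$ of \emph{earlier} neighbors of $v$. It fixes $x_{uv}$ permanently for $u\in N(v)$, sets $y_v$, and may increase other potentials. Both solutions must remain feasible. The algorithm is \emph{$\beta$-competitive for vertex cover} if $w\cdot y\le\beta\,w\cdot y^*$ always holds for every fractional vertex cover $y^*$ of the current graph. It is \emph{$1/\beta$-competitive for matching} if $|x|\ge|x^*|/\beta$ always holds for every fractional matching $x^*$ of the current graph.

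\paragraph{The AM--GM inequality.}
If $A,B,p,q>0$ and $p+q=1$, then $A^pB^q\le pA+qB$, with equality when $A=B$. This is the only result that we quote in the proof.

\section{Online fractional vertex cover and matching in general graphs}

\subsection{The allocation function}

Fix $a>0$; the reader may take $a=1/10$. Put $b=a+1$, $p=\frac{b}{a+b}$ and $q=\frac{a}{a+b}$, and define
\[
h(s)=(a+s)^p\,(b-s)^q\quad(0\le s\le1),\qquad\qquad\beta=1+h(1).
\]
The function $h$ is positive and continuous.

\begin{lemma}\label{lem:amgm}
For all $s,z\in[0,1]$ we have $h(s)h(z)\le ab+sz$, with equality when $s+z=1$.
\end{lemma}
\begin{proof}
Let $A=(a+s)(a+z)$ and $B=(b-s)(b-z)$. Since $pa=qb$ and $pa^2+qb^2=ab$,
\[
h(s)h(z)=A^pB^q\le pA+qB=ab+sz.
\]
If $s+z=1$, then $a+s=b-z$ and $a+z=b-s$, so $A=B$.
\end{proof}

Let $0\le s\le t\le1$ and $z=1-t$. Subtracting $h(s)h(z)\le ab+sz$ from $h(t)h(z)=ab+tz$ gives
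\begin{equation}\label{eqn:step}
h(t)-h(s)\ \ge\ (t-s)\,\frac{z}{h(z)}.
\end{equation}
In particular, $h$ is nondecreasing.

\subsection{The algorithm: $PrimalDual$}

Algorithm~\ref{alg:pd} is the algorithm of Wang and Wong, written in terms of the potential $z$ of the new vertex instead of the water level $1-z$.

\begin{algorithm}[h!]
\caption{$PrimalDual$ (Wang and Wong~\cite{WW})}\label{alg:pd}
\For{each arriving vertex $v$}{
Let $z$ be the least number in $[0,1]$ with $\sum_{u\in N(v)}w_u\max\{1-z-y_u,0\}\le w_vh(z)$\;
$y_v\leftarrow z$\;
\For{each $u\in N(v)$}{
$\delta_u\leftarrow\max\{1-z-y_u,0\}$\;
$y_u\leftarrow y_u+\delta_u$\;
$x_{uv}\leftarrow\dfrac{w_u\delta_u}{\beta}\Big(1+\dfrac{z}{h(z)}\Big)$\;
}
}
\end{algorithm}

The least $z$ exists, because both sides of the condition are continuous in $z$ and the left side vanishes at $z=1$. If $z>0$, the condition is tight, since otherwise a slightly smaller number would satisfy it. So the amount $D=\sum_{u\in N(v)}w_u\delta_u$ spent on the neighbors obeys
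\begin{equation}\label{eqn:tight}
D\le w_vh(z),\qquad\text{with equality unless }z=0.
\end{equation}
Potentials stay in $[0,1]$ and never decrease, and every $u\in N(v)$ ends the step with $y_u\ge1-y_v$. Hence $y$ is always a fractional vertex cover.

\subsection{Analyzing $PrimalDual$}

\begin{lemma}\label{lem:inv}
The following hold after every arrival.

\smallskip
\textup{\textbf{Invariant 1:}} $\beta x_u\le w_u\big(y_u+h(y_u)\big)$ for every vertex $u$ that has arrived.

\smallskip
\textup{\textbf{Invariant 2:}} $w\cdot y=\beta|x|$.
\end{lemma}
\begin{proof}
Both hold for the empty graph. When $v$ arrives, summing over its edges and using \eqref{eqn:tight} gives
\[
\beta x_v=D+\frac{zD}{h(z)}=D+w_vz.
\]
Here $x_v$ is the increase of $|x|$ and $D+w_vz$ is the increase of $w\cdot y$, so Invariant~2 is preserved. Also $D+w_vz\le w_v(h(z)+z)$, which is Invariant~1 for $v$.

The only other vertices that change are the neighbors $u$ with $\delta_u>0$. The potential of such a vertex rises from some $s$ to $t=1-z$. By \eqref{eqn:step}, the left side of its invariant grows by
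\[
\beta x_{uv}=w_u\Big(t-s+(t-s)\frac{z}{h(z)}\Big)\le w_u\big(t-s+h(t)-h(s)\big),
\]
and the last expression is the growth of the right side.
\end{proof}

\begin{theorem}\label{thm:main}
For every $a>0$, on general graphs with arbitrary nonnegative vertex weights, $PrimalDual$ is $\beta$-competitive for online fractional vertex cover and $1/\beta$-competitive for online fractional matching. For $a=1/10$ we have $\beta<1.901$ and $1/\beta>0.526$.
\end{theorem}
\begin{proof}
Since $h$ is nondecreasing, $y_u+h(y_u)\le1+h(1)=\beta$. Invariant~1 therefore gives $x_u\le w_u$, and clearly $x\ge0$, so $x$ is a fractional matching. For any feasible $x^*$ and $y^*$, Invariant~2 and weak duality give
\[
|x^*|\le w\cdot y=\beta|x|\le\beta\,w\cdot y^*,
\]
which contains both guarantees.

For $a=1/10$ we have $p=11/12$ and $\beta=1+11^{11/12}/10$. This is less than $1.901$, because
\[
11^{11}<2.86\cdot10^{11}<9^{12}\Big(1+\frac{12}{900}\Big)<9.01^{12}.
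\]
Finally, $0.526\cdot1.901<1$.
\end{proof}

With $a=(k-1)/2$, the function $h(1-\theta)$ is exactly $f(\theta)$ in \eqref{eqn:f}, and $\beta=1+f(0)$. Theorem~\ref{thm:main} thus includes the algorithm and the constant of~\cite{WW} at their optimal $k$.

\section{Discussion and open problems}

We have derived the guarantee of Wang and Wong from a single use of AM--GM. The same inequality accounts for the shape of \eqref{eqn:f}. What the induction needs is that $h(s)h(z)-sz$, as a function of $s$, be largest at $s=1-z$. The two products in Lemma~\ref{lem:amgm} agree exactly there, since $A-B=(a+b)(s+z-1)$. The exponents $p,q$ are then the only weights for which the term in $s+z$ drops out of $pA+qB$.

The integral result of~\cite{WW} for bipartite graphs with known sides follows by the rounding that they credit to Buchbinder. Draw one uniform $\tau\in[0,1]$ at the start. Take a left vertex once its potential reaches $\tau$, and a right vertex once its potential reaches $1-\tau$. This set only grows, meets every edge, and contains each $v$ with probability $y_v$, so its expected weight is $w\cdot y$.

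Our argument concerns the guarantee only. It does not reprove that $f$ is the best allocation function, and it would be interesting to know whether the lower bounds of~\cite{Tang,Lu} have comparably short proofs. One may also ask whether the explicit slack $pA+qB-A^pB^q$ in Lemma~\ref{lem:amgm} can help in rounding the fractional matching online, as in~\cite{GKMSW}.

\begin{thebibliography}{9}

\bibitem{BJN}
N.~Buchbinder, K.~Jain, and J.~Naor.
\newblock Online primal-dual algorithms for maximizing ad-auctions revenue.
\newblock In {\em ESA}, pages 253--264, 2007.

\bibitem{GKMSW}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc.
\newblock Online matching with general arrivals.
\newblock In {\em FOCS}, pages 26--37, 2019. arXiv:1904.08255.

\bibitem{KP}
B.~Kalyanasundaram and K.~R. Pruhs.
\newblock An optimal deterministic algorithm for online $b$-matching.
\newblock {\em Theoretical Computer Science}, 233:319--325, 2000.

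\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
\newblock An optimal algorithm for on-line bipartite matching.
\newblock In {\em STOC}, pages 352--358, 1990.

\bibitem{Kim}
J.~Kim.
\newblock Replaying an online algorithm: a 0.5255-approximate bipartite matching under vertex updates in linear total time.
\newblock arXiv:2612.19472, 2026.

\bibitem{Lu}
T.~Lu.
\newblock Tight lower bounds for online vertex cover under vertex arrivals.
\newblock arXiv:2608.09210 (revised version), 2026.

\bibitem{Tang}
Z.~G. Tang.
\newblock Optimal competitive ratio of two-sided online bipartite matching.
\newblock arXiv:2602.18049, 2026.

\bibitem{TZ}
Z.~G. Tang and Y.~Zhang.
\newblock Improved bounds for fractional online matching problems.
\newblock In {\em EC}, pages 279--307, 2024. Preprint arXiv:2202.02948, 2022.

\bibitem{WW}
Y.~Wang and S.~C.-w. Wong.
\newblock Online vertex cover and matching: Beating the greedy algorithm.
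\newblock arXiv:1305.1694, 2013. Conference version in {\em ICALP}, pages 1070--1081, 2015. Numbered statements refer to the arXiv version.

\end{thebibliography}

\end{document}
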